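\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{Average Redundancy of Optimal Alphabetic Codes\\ and Search Trees for Markov Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An alphabetic code is a prefix code that preserves the order of the messages.
For blocks of $n$ source letters in lexicographic order, the known bounds
determine the average redundancy of the best such code only to within a bit or
more. For the best binary search tree they leave a gap of order $\log n$. We
determine both quantities up to $o(1)$ for every irreducible aperiodic Markov
source, and do the same for search trees with two-way comparisons. If the
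log-probabilities of the source satisfy no lattice condition, the redundancy
converges. Otherwise it equals a continuous periodic function, sampled along an
arithmetic progression, up to an exponentially small error. The limit and the
periodic function are given by geometrically convergent formulas. Unlike the
limits for the Shannon and Huffman codes, the limit for alphabetic codes depends
on the source. Its excess over the Huffman limit is positive for every
non-lattice coin, vanishes for some other sources, and takes a dense set of
values in $[0,1]$. The proofs combine a Lagrangian relaxation of the tree
problem with Fourier and spectral analysis.
\end{abstract}

\noindent
{\bf Index Terms:} alphabetic code, Hu--Tucker code, binary search tree, average
redundancy, Markov source, analytic information theory.

\section{Introduction}

The redundancy of several classical codes is understood very precisely for long
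blocks; see the survey \cite{ds17}. Szpankowski \cite{spa00} found that for a
binary memoryless source, the redundancies of the Shannon and Huffman codes
converge or oscillate according to the arithmetic nature of the letter
probabilities. Merhav and Szpankowski \cite{ms13} established this alternative
for the Shannon code of a Markov source.

Much less is known when the code must preserve order. Such codes are called
alphabetic. They allow records to be compared without being decompressed, and
they are equivalent to search procedures that ask only questions of the form
``is $X\le a$?'' (see \cite{bdv25}). Gilbert and Moore \cite{gm59} showed that
the least average length $L$ satisfies $H\le L<H+2$, where $H$ is the entropy,
and Hu and Tucker \cite{ht71} gave an efficient construction of an optimal code.
The upper bound was improved in \cite{horibe}, \cite{yeung}, and more recently
by Dagan {\it et al.} \cite{dfgm} and by Bruno {\it et al.} \cite{bddv24}. For
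probabilities $w_1,\ldots,w_N$, the last two papers give
\begin{equation}
\label{known}
L\le H+2-w_1-w_N-\sum_{i=1}^{N-1}\min\{w_i,w_{i+1}\}
\end{equation}
and refinements of it. For long source blocks, the right-hand side of
(\ref{known}) is at least $H+1-o(1)$. If questions ``is $X=a$?'' are also
allowed, the optimal cost lies between $H$ and $H+1$ \cite{dfgm}. For binary
search trees with three-way comparisons, it lies between $H-\log(H+1)-O(1)$ and
$H+1$ \cite[Section 6.2.2]{knuth}, \cite{mehlhorn}. As far as we know, the
constant term of the optimal cost for long blocks has not been found in any of
these three models, even for a biased coin.

This paper finds that term in all three models. The obstacle is that an optimal
depth is not obtained by rounding $-\log w_i$. It depends on the neighbors of
the $i$-th entry, and the probabilities of lexicographically adjacent strings
can have an exponentially large ratio. Thus the redundancy is not given to us as
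the expectation of a function of the log-probability. We get around this by
attaching to every ordered distribution a periodic function, its {\it profile}.
The profile determines the optimal cost almost exactly, and it is almost linear
under concatenation of distributions.

Section 2 defines the profile and states the main result, Theorem 1, which is
proved in Section 3. Informally, the redundancy $R_n$ tends to a constant
$\gamma$ for a non-lattice Markov source, and follows a periodic function for a
lattice source. In particular, it is bounded for binary search trees. In Section
4 we study the value of $\gamma$ for alphabetic codes (Theorem 2), show that
$R_n$ has no limit for the coin $(2/3,1/3)$, and extend the convergence result
to a class of stationary sources (Theorem 3).

Several tools come from earlier work. Optimal forests appear in \cite{ht71}.
Charging a price for each piece of a partition, and exchanging the tails of two
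optimal partitions, are familiar devices for constrained path problems
\cite{ast}. The use of Fej\'er's theorem and of Wielandt's theorem on transition
matrices with complex phases, in Sections 3.4 and 3.5, follows \cite{ms13}.

\section{Formulation and Results for Aperiodic Markov Sources}

Logarithms are to base 2. A {\it list} is a finite sequence
$w=(w_1,\ldots,w_N)$ of non-negative numbers. We write $|w|$ for its sum,
$\|w\|$ for its largest entry, and $vv'$ for the concatenation of two lists. A
{\it probability list} has $|w|=1$, and its entropy is $H(w)$.

An unknown index $X\in\{1,\ldots,N\}$ is to be found by a decision tree of one
of the following kinds.
\begin{itemize}
\item[A.] {\it Alphabetic codes.} The tests are ``$X\le a$?'' The search ends
when only one index remains possible.
\item[B.] {\it Binary search trees.} A test compares $X$ with an index $a$, with
outcome $<$, $=$ or $>$. The search ends on the outcome $=$.
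\item[C.] {\it Two-way comparison trees} \cite{akkl}. These are as in A, but
tests ``$X=a$?'' are also allowed.
\end{itemize}
Fix one of the models. Let $c(w)$ be the minimum of $\sum_iw_i\ell_i$ over all
trees, where $\ell_i$ is the number of tests made when $X=i$. The empty list has
cost zero.

The source is a Markov chain $X_1,X_2,\ldots$ on $\{1,\ldots,r\}$, $r\ge2$, with
initial probabilities $p_j$, transition probabilities $p(i|j)$ and stationary
probabilities $\pi_j$. Until Section 4.3 it is assumed irreducible and
aperiodic. Some transition probabilities may vanish. Let $\mu(x^n)$ be the
probability of $x^n=(x_1,\ldots,x_n)$, and let $\mu_n$ be the list of the
positive values $\mu(x^n)$, in the lexicographic order of the strings. The
average redundancy is
\begin{equation}
R_n=c(\mu_n)-H(\mu_n).
\end{equation}
Similarly, $\nu_{k,j}$ is the list of the positive conditional probabilities of
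the next $k$ letters, given that the current letter is $j$.

Let $M$ be the least positive integer for which there are real numbers
$s,b_1,\ldots,b_r$ with
\begin{equation}
\label{lattice}
M\,[\log p(i|j)+s+b_i-b_j]\in\bZ\qquad\mbox{whenever }p(i|j)>0,
\end{equation}
and fix such numbers. If there is no such integer, we put $M=\infty$ and call
the source {\it non-lattice}.

We now define the profile. For a list $w$ and $m\ge1$, let
\begin{equation}
F_m(w)=\min\{c(v_1)+\cdots+c(v_m):\ w=v_1v_2\cdots v_m\},
\end{equation}
where empty pieces are allowed. This is the least cost of an ordered forest of
at most $m$ trees. Let
\begin{equation}
\varphi(x)=x+(2^{-x}-1)\log e .
\end{equation}
This function is strictly convex, vanishes at $0$, and is positive elsewhere.
For a probability list $w$, put
\begin{equation}
\label{gdef}
\Delta_m(w)=F_m(w)+\log m-H(w),\qquad
g_w(u)=\min_{m\ge1}\,[\Delta_m(w)+\varphi(u-\log m)].
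\end{equation}
With $d=\frac13\log(1/\|w\|)$, the {\it profile} of $w$ is
\begin{equation}
\label{Gdef}
G_w(u)=\sum_{l\in\bZ}\max\{0,\,1-|u+l-d|\}\;g_w(u+l).
\end{equation}
The weights in (\ref{Gdef}) sum to 1, and $G_w$ is continuous with period 1. We
write $G_{k,j}$ for the profile of $\nu_{k,j}$.

\begin{theorem}
Consider any of the models A, B, C and an irreducible aperiodic Markov source.
There are constants $\gamma$ and $\lambda\in(0,1)$ such that
\begin{equation}
\label{gammak}
\gamma_k:=\sum_{j=1}^r\pi_j\int_0^1G_{k,j}(u)\,du=\gamma+O(\lambda^k),
\end{equation}
and the following holds for every initial distribution.\\
(a) If $M=\infty$, then
\begin{equation}
R_n=\gamma+o(1).
\end{equation}
(b) If $M<\infty$, then the functions
\begin{equation}
\label{Gammak}
\Gamma_k(v)=\frac1M\sum_{j=1}^r\sum_{y=0}^{M-1}\pi_j\,
G_{k,j}\Big(v+ks-b_j+\frac yM\Big)
\end{equation}
converge uniformly, with error $O(\lambda^k)$, to a continuous function $\Gamma$
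with period $1/M$ and mean $\gamma$. Moreover,
\begin{equation}
R_n=\Omega\big((n-1)s\big)+O(\lambda^n),
\end{equation}
where $\Omega$ is the continuous function with period $1/M$ given by
\begin{equation}
\label{Omega}
\Omega(z)=\max_{|x|\le2}\Big[\sum_{j:\,p_j>0}p_j\,
\Gamma(x+\log p_j+b_j-z)-\varphi(x)\Big].
\end{equation}
\end{theorem}

Each $\gamma_k$ is obtained from finitely many finite tree problems. Its
convergence is geometric without any Diophantine assumption, although no rate is
claimed in part (a). We have no closed form for $\gamma$ in general. We also do
not assert that $\Omega$ is non-constant for every lattice source; Example 2
proves this for one coin.

\medskip\noindent
{\bf Discussion.} The formulas can be read as follows. Cut a large tree at depth
$h$, so that it becomes a forest of about $2^h$ trees. Instead of prescribing
the number of trees, charge a price for each one. Different parts of the list
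can then be optimized almost independently, and $g_w(u)$ is the resulting
redundancy when the price is $2^{-u}\log e$. Halving the price roughly splits
every tree in two, so $g_w$ is nearly periodic. The strings with a common prefix
$x$ form a copy of some $\nu_{k,j}$ scaled by $\mu(x)$, and this scaling shifts
$u$ by $\log\mu(x)$. For a non-lattice source these shifts become uniform modulo
1, and only the mean of the profile survives. For a lattice source they stay on
finitely many points. The maximum in (\ref{Omega}) selects the price at which
the forest has the required number of trees.

Model B also has a coding interpretation. Labeling each node by its path from the
root gives a one-to-one code, not prefix-free, that preserves order when
codewords are ordered as nodes of a binary tree from left to right. Without the
order constraint, the best one-to-one code for a non-uniform memoryless source
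has average length $H(\mu_n)-\frac12\log n+O(1)$ \cite{sv11}. By Theorem 1, the
order constraint removes the whole logarithmic saving.

\medskip\noindent
{\bf Example 1.} {\it Memoryless source.} Let $p(i|j)=p_i>0$. Taking $i=j$ in
(\ref{lattice}) shows that all $M\log(p_j/p_1)$ must be integers. Conversely, in
that case we may take $s=-\log p_1$ and $b_j=0$. Hence $R_n\to\gamma$ if some
$\log(p_j/p_1)$ is irrational. Otherwise, $M$ is the least common denominator of
these numbers, and
\begin{equation}
\label{memoryless}
R_n=\max_{|x|\le2}\,[\Gamma(x-ns)-\varphi(x)]+O(\lambda^n).
\end{equation}

\section{Proof of Theorem 1}

\subsection{Outline}

Sections 3.2 and 3.3 concern arbitrary lists. They show that $G_w$ approximates
$g_w$, that profiles are nearly linear under concatenation, and that $G_w$
determines $c(w)-H(w)$. For a Markov source, this gives a linear recursion with
summable errors, which is analyzed in Sections 3.4 and 3.5. The letter $C$
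denotes a constant that may change from line to line. It is absolute in Sections
3.2 and 3.3, and may depend on the source afterwards.

\subsection{Preliminaries on Forests}

The models enter only through the following lemma, proved in the Appendix.

\begin{lemma}
\label{axioms}
In each of the three models:\\
(i) $c(v)+c(v')\le c(vv')\le c(v)+c(v')+|vv'|$ for all lists $v,v'$.\\
(ii) Every list can be written as $w=vv'$ with
$c(v)+c(v')\le c(w)-|w|+4\sqrt{\|w\|\,|w|}$.
\end{lemma}

Let $w$ be a probability list and $\delta=\|w\|$. Joining consecutive pieces in
pairs by (i), or splitting each piece by (ii) and using the Cauchy--Schwarz
inequality, we get
\begin{equation}
\label{F}
F_{\lceil m/2\rceil}\le F_m+1,\qquad F_{2m}\le F_m-1+4\sqrt{m\delta}.
\end{equation}
For any list $v$ and $t>0$, let $\Phi_t(v)=\min_m[F_m(v)+tm]$. With
$t(u)=2^{-u}\log e$, definition (\ref{gdef}) becomes
\begin{equation}
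\label{gPhi}
g_w(u)=\Phi_{t(u)}(w)+u-\log e-H(w).
\end{equation}
Call $m$ {\it optimal at $u$} if it attains this minimum. A corresponding forest
has no empty piece, so $m\le N$. Comparing an optimal $m$ with
$\lceil m/2\rceil$ in (\ref{F}) gives $t(u)\lfloor m/2\rfloor\le1$. If
$m\delta\le1/64$, comparing it with $2m$ gives $t(u)m\ge1/2$. Thus every $m$
that is optimal at $u$ satisfies
\begin{equation}
\label{mrange}
m\le1+2^{u+1},\qquad\mbox{and}\qquad m>2^{u-2}\ \mbox{ if }\ m\delta\le1/64.
\end{equation}

\begin{lemma}
\label{periodic}
Let $\epsilon(u)=2^{-u}+\sqrt{2^u\|w\|}$. Then
$|g_w(u)-G_w(u)|\le C\epsilon(u)$ for all real $u$.
\end{lemma}

\pf If $m$ is optimal at $u+1$, use $\lceil m/2\rceil$ at $u$. By (\ref{F}) and
(\ref{gPhi}),
\begin{equation}
\label{oneside}
g_w(u)\le g_w(u+1)+t(u)/2.
\end{equation}
If $m$ is optimal at $u$, use $2m$ at $u+1$. By (\ref{F}), (\ref{mrange}) and
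$\sqrt\delta\le\epsilon(u)$,
\[
g_w(u+1)\le g_w(u)+4\sqrt{(1+2^{u+1})\delta}\le g_w(u)+C\epsilon(u).
\]
Summing two geometric series, we obtain
$|g_w(u)-g_w(u')|\le C[\epsilon(u)+\epsilon(u')]$ whenever $u-u'\in\bZ$. Now
$G_w(u)$ is a convex combination of such values $g_w(u')$ with $|u'-d|<1$, and
for these $\epsilon(u')\le4\delta^{1/3}$. Finally,
$\delta^{1/3}\le\epsilon(u)$ for all $u$, by the first term of $\epsilon(u)$ if
$u\le d$ and by the second if $u\ge d$.\done

\subsection{General Approximations to the Profile and the Redundancy}

\begin{lemma}
\label{additive}
Let $w$ be the concatenation of $q_1w^1,\ldots,q_Kw^K$, where the $q_i$ are
positive with sum 1, and the $w^i$ are probability lists with
$\|w^i\|\le\delta$. Then, for all $u$,
\begin{equation}
\Big|G_w(u)-\sum_{i=1}^Kq_iG_{w^i}(u+\log q_i)\Big|\le CK\delta^{1/3}.
\end{equation}
\end{lemma}

\pf Forests for the $K$ parts together make a forest for $w$. Conversely,
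cutting a forest for $w$ at the $K-1$ boundaries adds at most $K-1$ pieces, and
does not raise its cost, by Lemma \ref{axioms}(i). Hence
\[
0\le\sum_i\Phi_t(q_iw^i)-\Phi_t(w)\le(K-1)t.
\]
We have $\Phi_{t(u)}(q_iw^i)=q_i\Phi_{t(u+\log q_i)}(w^i)$ and
$H(w)=\sum_iq_i[H(w^i)-\log q_i]$. So (\ref{gPhi}) gives
\[
0\le\sum_iq_ig_{w^i}(u+\log q_i)-g_w(u)\le(K-1)t(u).
\]
By Lemma \ref{periodic}, replacing $g$ by $G$ in the $i$-th term changes it by
at most
\[
Cq_i\Big(\frac{2^{-u}}{q_i}+\sqrt{q_i2^u\delta}\Big)
\le C\big(2^{-u}+\sqrt{2^u\delta}\big).
\]
The last bound also applies to $|g_w(u)-G_w(u)|$, since $\|w\|\le\delta$. The
assertion is periodic in $u$, so we may assume
$\delta^{-1/3}\le2^u\le2\delta^{-1/3}$, and it follows.\done

\begin{lemma}
\label{inversion}
If $w$ is a probability list with $\delta=\|w\|\le2^{-9}$, then
\begin{equation}
\Big|c(w)-H(w)-\max_{|x|\le2}[G_w(x)-\varphi(x)]\Big|\le C\delta^{1/3}.
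\end{equation}
\end{lemma}

\pf Let $h=\lfloor d\rfloor\ge3$ and $m_0=2^h$. Then
$m_0\delta\le\delta^{2/3}\le1/64$. By (\ref{F}),
$0\le\Delta_{2m}-\Delta_m\le4\sqrt{m\delta}$. Therefore $c(w)-H(w)=\Delta_1$ is
within $C\delta^{1/3}$ of $\Delta_{m_0}$. By Lemma \ref{periodic}, $g_w(h+x)$ is
within $C\delta^{1/3}$ of $G_w(x)$ for $|x|\le2$. By (\ref{gdef}),
$\Delta_{m_0}\ge g_w(h+x)-\varphi(x)$ for every $x$. It thus suffices to find
$u\in[h-2,h+2]$ such that $\Delta_{m_0}\le g_w(u)-\varphi(u-h)+2t(u)$. With
$t=t(u)$, this inequality reads
\begin{equation}
\label{gap}
F_{m_0}+tm_0\le\Phi_t(w)+2t.
\end{equation}

Consider the set of $u\in[h-2,h+2]$ at which some $m\le m_0$ is optimal, and the
set at which some $m>m_0$ is optimal. Both are closed, and they cover the
interval. By (\ref{mrange}), the first contains $h-2$ and the second contains
$h+2$. So they share a point $u$, at which some $m_1\le m_0$ and some $m_2>m_0$
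are both optimal. If $m_1=m_0$, then (\ref{gap}) is clear. Assume $m_1<m_0$.

Describe the two optimal forests by their sets of cuts
$U_1,U_2\subseteq\{1,\ldots,N-1\}$, where the cut $a$ lies just after the $a$-th
entry. For $a=0,\ldots,N$, let ${\cal F}_a$ be the forest whose cuts are those
of $U_1$ below $a$, the cut $a$ itself, and those of $U_2$ above $a$. (A cut at
$0$ or $N$ creates an empty piece.) Define ${\cal F}'_a$ in the same way, with
$U_1$ and $U_2$ exchanged. The non-empty pieces of ${\cal F}_a$ and
${\cal F}'_a$ are those of the two optimal forests, except that pieces
straddling $a$ are cut in two. So together they have at most $m_1+m_2+2$ pieces
and, by Lemma \ref{axioms}(i), cost at most $F_{m_1}+F_{m_2}$. With the charge
$t$ per piece, their total is at most $2\Phi_t(w)+2t$. Since ${\cal F}'_a$
accounts for at least $\Phi_t(w)$, the forest ${\cal F}_a$ accounts for at most
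$\Phi_t(w)+2t$.

The number of pieces of ${\cal F}_a$ is $m_2+1$ for $a=0$ and $m_1+1$ for $a=N$,
and it changes by at most one when $a$ increases by one. It therefore equals
$m_0$ for some $a$, which proves (\ref{gap}).\done

\subsection{The Linear Recursion and the Criterion for the Two Modes}

We return to the Markov source. A path of $r$ transitions with probability 1
would contain a deterministic cycle. By irreducibility this cycle would be the
whole chain, contradicting aperiodicity. Hence, for some $\theta\in(0,1)$,
\begin{equation}
\label{energy}
\|\nu_{k,j}\|\le C\theta^{3k}.
\end{equation}

Consider vectors $f=(f_1,\ldots,f_r)$ of continuous functions with period 1,
with the norm $\|f\|_\infty=\max_{j,u}|f_j(u)|$. Define
\begin{equation}
(Tf)_j(u)=\sum_ip(i|j)\,f_i\big(u+\log p(i|j)\big),
\end{equation}
where, here and below, terms of probability zero are omitted. The operator $T$
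has norm 1 and preserves the mean $\bar f=\sum_j\pi_j\int_0^1f_j(u)\,du$. Let
$G_k=(G_{k,1},\ldots,G_{k,r})$. Since $\nu_{k+1,j}$ is the concatenation of the
lists $p(i|j)\nu_{k,i}$, Lemma \ref{additive} gives
\begin{equation}
\label{rec}
\|G_{k+1}-TG_k\|_\infty\le C\theta^k,\qquad\mbox{and hence}\qquad
\|G_n-T^{n-k}G_k\|_\infty\le C\theta^k\quad(n\ge k).
\end{equation}
In particular, the $G_k$ are uniformly bounded and
$|\gamma_{k+1}-\gamma_k|\le C\theta^k$. This proves (\ref{gammak}). Also,
$\mu_{n+1}$ is the concatenation of the lists $p_j\nu_{n,j}$, so Lemmas
\ref{additive} and \ref{inversion} give
\begin{equation}
\label{Rn}
R_{n+1}=\max_{|x|\le2}\Big[\sum_jp_jG_{n,j}(x+\log p_j)-\varphi(x)\Big]
+O(\theta^n).
\end{equation}

It remains to understand the powers of $T$. Write
$\chi(x)=\exp(2\pi\sqrt{-1}\,x)$, and let $A_m$ be the matrix with entries
\begin{equation}
(A_m)_{ji}=p(i|j)\,\chi\big(m\log p(i|j)\big).
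\end{equation}
If $f_j(u)=z_j\chi(mu)$, then $(Tf)_j(u)=(A_mz)_j\chi(mu)$. We use Wielandt's
theorem, in which $\rho$ denotes the spectral radius.

\begin{lemma}
{\rm\cite[Theorem 8.4.5]{hj}}
Let $P$ be an irreducible non-negative matrix, and let $A$ be a complex matrix
with $|A_{ji}|\le P_{ji}$ for all $j,i$. Then $\rho(A)\le\rho(P)$. If equality
holds, there are real numbers $\alpha,\alpha_1,\ldots,\alpha_r$ with
$A_{ji}=\chi(\alpha+\alpha_j-\alpha_i)P_{ji}$ for all $j,i$.
\end{lemma}

Take $P=A_0$, the transition matrix. If $\rho(A_m)=1$ for some $m\ge1$, then
(\ref{lattice}) holds with $m$ in place of $M$, $s=-\alpha/m$ and
$b_j=\alpha_j/m$. Since $A_{-m}$ is the complex conjugate of $A_m$, we conclude
that
\begin{equation}
\label{radius}
\rho(A_m)<1\qquad\mbox{for }0<|m|<M.
\end{equation}

\subsection{Evaluation of $R_n$ in the Two Modes}

Suppose first that $M=\infty$. By (\ref{radius}) and the convergence of $A_0^n$,
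\begin{equation}
\label{equi}
\|T^nf-\bar f\|_\infty\to0
\end{equation}
whenever the $f_j$ are trigonometric polynomials. These are dense by Fej\'er's
theorem, and $T$ has norm 1, so (\ref{equi}) holds for all $f$. Taking $f=G_k$
and using (\ref{rec}), we get
$\limsup_n\|G_n-\gamma_k\|_\infty\le C\theta^k$ for every $k$. Hence
$G_n\to\gamma$ uniformly. As $\min\varphi=\varphi(0)=0$, part (a) follows from
(\ref{Rn}).

Suppose now that $M<\infty$. Start the chain at $X_0=j$, and let
$S_n=\sum_{h=1}^n\log p(X_h|X_{h-1})$, so that
$(T^nf)_j(u)=\bE f_{X_n}(u+S_n)$. Summing (\ref{lattice}) along the path shows
that
\[
Y_n=M\,[S_n+ns+b_{X_n}-b_j]
\]
is an integer. Moreover,
\[
\bE\{\chi(mY_n/M);\,X_n=i\}=\chi\big(m(ns+b_i-b_j)\big)\,(A_m^n)_{ji}.
\]
For some $\eta<1$, this is $\pi_i+O(\eta^n)$ if $m=0$, and by (\ref{radius}) it
is $O(\eta^n)$ if $0<m<M$. Fourier inversion modulo $M$ gives
\[
\Pr\{X_n=i,\ Y_n\equiv y\ (\mathrm{mod}\ M)\}=\pi_i/M+O(\eta^n).
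\]
Define $(\Pi f)(v)=\frac1M\sum_i\sum_{y=0}^{M-1}\pi_if_i(v-b_i+y/M)$, a function
with period $1/M$ and mean $\bar f$. We have shown that
\begin{equation}
\label{Tlat}
(T^nf)_j(u)=(\Pi f)(u+b_j-ns)+O(\eta^n\|f\|_\infty).
\end{equation}

By (\ref{lattice}) and the stationarity of $\pi$, we also have
$(\Pi Tf)(v)=(\Pi f)(v-s)$. Since $\Gamma_k(v)=(\Pi G_k)(v+ks)$, it follows from
(\ref{rec}) that $|\Gamma_{k+1}-\Gamma_k|\le C\theta^k$. So $\Gamma_k$ converges
to a function $\Gamma$ with the stated properties. Finally, by (\ref{rec}) and
(\ref{Tlat}),
\begin{align*}
G_{n,j}(u)&=(\Pi G_k)\big(u+b_j-(n-k)s\big)+O(\theta^k+\eta^{n-k})\\
&=\Gamma(u+b_j-ns)+O(\theta^k+\eta^{n-k}),
\end{align*}
uniformly in $u$. Take $k=\lfloor n/2\rfloor$ and substitute in (\ref{Rn}). This
gives part (b), and Theorem 1 is proved.

\section{Extensions}

\subsection{The Price of Preserving Order}

In this subsection and the next we consider model A. Let
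\begin{equation}
\psi(y)=\min_{\ell\in\bZ}\varphi(y+\ell),\qquad\beta=\log\log e-1.
\end{equation}
Since $\varphi(\beta)=\varphi(\beta+1)$, the minimum is attained exactly when
$y+\ell\in[\beta,\beta+1]$. The function $\psi$ is continuous with period 1.
Using $\int_\beta^{\beta+1}2^{-x}dx=1$, we find
\begin{equation}
\sigma:=\int_0^1\psi(y)\,dy=\log\log e-\tfrac12=0.0287\ldots,\qquad
\max\psi=\varphi(\beta)=0.0860\ldots
\end{equation}
For a non-lattice source, $\sigma$ is the limit of the redundancy of the Huffman
code.\footnote{The larger value $3/2-1/\ln2$ is stated for this limit in
\cite{spa00}. For that reason we verify the value $\sigma$ directly, in the proof
of Theorem 2(a). The rounding rule used there is that of the generalized Shannon
code of \cite{ds04}.} Thus $\gamma-\sigma$ is the asymptotic price of preserving
order.

\begin{theorem}
In model A, the constant $\gamma$ of Theorem 1 has the following properties.\\
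(a) If $M=\infty$, then $\sigma\le\gamma\le\sigma+1$.\\
(b) If $M=\infty$ and some $\nu_{k,j}$ has three consecutive entries with
$w_1>w_2<w_3$, then $\gamma>\sigma$. This applies to every non-lattice binary
memoryless source.\\
(c) Suppose that the source is memoryless, that its alphabet consists of
consecutive runs of four equiprobable letters, and that
$\max_jp_j\le2\min_jp_j$. Then $\gamma=\sigma$.\\
(d) For memoryless sources with positive letter probabilities on a given
alphabet, $\gamma$ is a continuous function of these probabilities. As the
alphabet varies, the values of $\gamma$ for non-lattice memoryless sources are
dense in $[\sigma,\sigma+1]$.
\end{theorem}

Applying (c) to pairs of letters shows that $\gamma=\sigma$ for the fair coin.
By (b) and (d), the limit of $R_n$ for a non-lattice coin exceeds $\sigma$, but
approaches $\sigma$ as the bias vanishes. So the limit depends on the source
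even in the binary case.

\medskip
\pf (a) By (\ref{equi}), the pair $(X_n,\ \log\mu(X^n)\bmod1)$ converges in law
to the product of $\pi$ and the uniform distribution. For a prefix code with
lengths $\ell(x^n)$, let $Z=\ell(X^n)+\log\mu(X^n)$. Its redundancy is $\bE Z$,
and Kraft's inequality reads $\bE2^{-Z}\le1$. Therefore
\begin{equation}
\label{kraft}
\bE Z\ge\bE\varphi(Z)\ge\bE\psi(\log\mu(X^n))\to\sigma.
\end{equation}
Conversely, take $\beta'>\beta$ and $\ell=\lceil\beta'-\log\mu\rceil$. Then $Z$
is asymptotically uniform on $[\beta',\beta'+1]$, so
$\bE2^{-Z}\to2^{\beta-\beta'}<1$ and $\bE Z\to\beta'+\frac12$. As
$\beta+\frac12=\sigma$, the Huffman redundancy tends to $\sigma$. Now lay out
intervals of lengths $2^{-\ell(x^n)}$ in $[0,1]$, in lexicographic order, as in
\cite{gm59}. Each contains a dyadic interval of half its length. These dyadic
intervals define an alphabetic code with lengths $\ell+1$, whence
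$\gamma\le\sigma+1$.

(b) In an optimal tree every internal node has two children. The subtree at the
sibling of a leaf contains one of its neighbors, so no leaf is deeper than both
neighbors. Let
\[
Q(v)=\min\sum_{i=1}^3w_i\,[\varphi(\ell_i+v+\log w_i)-\psi(v+\log w_i)],
\]
the minimum being over integers with $\ell_2\le\max\{\ell_1,\ell_3\}$. Locally in
$v$ only finitely many triples matter, so $Q$ is continuous. It is non-negative
and has period 1. Each string of length $n-k$ ending in $j$ has three
consecutive extensions with conditional probabilities $w_1,w_2,w_3$. Thus
(\ref{kraft}) improves to
\[
R_n\ge\bE\psi(\log\mu(X^n))+\bE\{Q(\log\mu(X^{n-k}));\,X_{n-k}=j\},
\]
and $\gamma\ge\sigma+\pi_j\int_0^1Q(v)\,dv$. Choose $v$ so that
$\beta-v-\log w_i$ lies in $(0,1)$ for $i=2$ and is negative for $i=1,3$. The
three brackets can then vanish only if $\ell_2=1$ and $\ell_1,\ell_3\le0$, which
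is excluded. Hence $Q(v)>0$ and $\gamma>\sigma$. For a coin, use the strings
$121,122,211$ if $p_1>p_2$, and $122,211,212$ if $p_1<p_2$.

(c) The depths in a forest of $m$ trees satisfy $\sum_i2^{-\ell_i}\le m$. For any
integers $\ell_i$ and any probability list $w$,
\begin{equation}
\label{identity}
\sum_iw_i\ell_i+t(u)\sum_i2^{-\ell_i}+u-\log e-H(w)
=\sum_iw_i\varphi(\ell_i+u+\log w_i).
\end{equation}
So (\ref{gPhi}) and (\ref{Gdef}) give, for every source,
\begin{equation}
\label{Glower}
G_{\mu_k}(u)\ge\bE\psi(u+\log\mu(X^k)).
\end{equation}

For the reverse bound, let $w=\mu_k$, $|u-d|<1$ and
$\ell(x)=\lceil\beta-u-\log\mu(x)\rceil$, which is positive for large $k$. Lay out
adjacent intervals of lengths $2^{-\ell(x)}$ in lexicographic order, starting at
0. We claim that they are all dyadic, that is, that $\sum_{y<x}2^{-\ell(y)}$ is a
multiple of $2^{-\ell(x)}$.

Suppose that $y<x$ first differs from $x$ at position $h$. The bound on the
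letter probabilities gives $\ell(y)\le\ell(x)+k-h+1$. If $h<k$, group such
strings by their $h$-th letter and by the runs containing their later letters.
Each group has $4^{k-h}$ equiprobable strings. Its total length is thus a power
of two that is at least $2^{k-h-1-\ell(x)}\ge2^{-\ell(x)}$. If $h=k$, a last
letter in the run of $x_k$ contributes $2^{-\ell(x)}$, and each earlier run
contributes a power of two that is at least $2^{1-\ell(x)}$. This proves the
claim.

The intervals therefore define a forest of $\lceil\sum_x2^{-\ell(x)}\rceil$
trees, one in each unit interval, with depths at most $\ell(x)$. By
(\ref{identity}), $g_{\mu_k}(u)\le\bE\psi(u+\log\mu(X^k))+t(u)$. So
(\ref{Glower}) is an equality up to a uniform $o(1)$, and integration gives
$\gamma=\sigma$.

(d) Each $\gamma_k$ is continuous in the letter probabilities, because $g_w(u)$
is a minimum of finitely many continuous functions of $(w,u)$. By Lemma
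\ref{additive}, $|\gamma_{k+1}-\gamma_k|\le Cr(\max_jp_j)^{k/3}$ with an absolute
constant $C$. Hence $\gamma$ is continuous.

Now let $r=2K$ with $K$ even. Give each odd letter probability
$(1-\varepsilon)/K$ and each even letter probability $\varepsilon/K$, where
$\log[\varepsilon/(1-\varepsilon)]$ is irrational. Call a string odd or even
according to its last letter. In an optimal tree, for every $x^{n-1}$, delete one
at a time the $K-1$ leaves with last letter $2,4,\ldots,2K-2$. Each deletion
moves the sibling subtree up one level. That subtree contains a neighbor of the
deleted leaf, which is an odd string of probability
$\mu(x^{n-1})(1-\varepsilon)/K$. If $Z$ and $Z'$ refer to the old and new depths,
it follows that
\[
\bE\{Z-Z';\,\mbox{odd}\}\ge(1-\varepsilon)(1-1/K).
\]
Kraft's inequality gives $\bE\{2^{-Z'}-1;\,\mbox{odd}\}\le\varepsilon$, so
\[
\bE\{Z';\,\mbox{odd}\}\ge\bE\{\psi(\log\mu(X^n));\,\mbox{odd}\}
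-\varepsilon\log e\ \to\ (1-\varepsilon)\sigma-\varepsilon\log e.
\]
By the inequalities of Jensen and Kraft,
$\bE\{Z;\,\mbox{even}\}\ge\varepsilon\log\varepsilon$. Altogether,
\[
\gamma\ge(1-\varepsilon)(\sigma+1-1/K)-\varepsilon\log(e/\varepsilon),
\]
which can be made arbitrarily close to $\sigma+1$. By (c), the uniform source on
the same alphabet has $\gamma=\sigma$. By continuity, all intermediate values
occur. Since non-lattice sources are dense among the memoryless ones, the last
assertion follows.\done

\subsection{A Coin for Which the Redundancy Oscillates}

{\bf Example 2.} Consider the memoryless source with $(p_1,p_2)=(2/3,1/3)$. Here
$M=1$, and we may take $s=\log3$ and $b_j=0$. We show that $\Gamma$ is not
constant. By (\ref{Glower}), $\Gamma\ge\psi$, so $\max\Gamma>0.086$.

To bound $\min\Gamma$, we build for each $k\ge3$ a forest for $\mu_k$ with $m_k$
trees. Let $D_k$ be its cost plus $\log m_k-H(\mu_k)$. We have
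$27\mu_3=(8,4,4,2,4,2,2,1)$, and the pieces $(8)$, $(4,4)$, $(2,4)$, $(2,2,1)$
cost $0+8+6+8=22$. Thus
\[
m_3=4,\qquad D_3=\tfrac{22}{27}+4-3\log3<0.06.
\]
The list $\mu_{k+1}$ consists of $\frac23\mu_k$ followed by $\frac13\mu_k$. Use
the current forest on both halves, and on the second half join consecutive trees
in pairs. If $m_k$ is odd, leave the first tree of that half unpaired; its weight
is at least $\frac13(2/3)^k$. Then $m_{k+1}=\lceil3m_k/2\rceil$, so
$m_k\ge\frac{32}{27}(3/2)^k$. The entropy increases by $\log3-\frac23$ at each
step. Hence $D_{k+1}=D_k$ if $m_k$ is even, while for odd $m_k$,
\[
D_{k+1}-D_k\le\log\Big(1+\frac1{3m_k}\Big)-\frac13\Big(\frac23\Big)^k
\le\frac13\Big(\frac{27}{32}\log e-1\Big)\Big(\frac23\Big)^k
<0.073\Big(\frac23\Big)^k.
\]
Since $m_3,m_4,m_5,m_6=4,6,9,14$, we get for all $k$
\[
g_{\mu_k}(\log m_k)\le D_k
<0.06+0.073\Big[\Big(\frac23\Big)^5+\sum_{h\ge7}\Big(\frac23\Big)^h\Big]<0.083.
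\]
For $\mu_k$ we have $d=\frac k3\log\frac32$, so $\log m_k>d+1$ for large $k$.
Iterating (\ref{oneside}) gives $G_{\mu_k}(\log m_k)\le0.083+o(1)$, and therefore
$\min\Gamma\le0.083$.

The continuous function $z\mapsto\max_{|x|\le2}[\Gamma(x-z)-\varphi(x)]$ equals
$\max\Gamma$ if $\Gamma(-z)=\max\Gamma$, and is smaller otherwise. So it is not
constant. As the sequence $n\log3$ is dense modulo 1, (\ref{memoryless}) shows
that $R_n$ has no limit.

\subsection{Stationary Sources}

Lemmas \ref{additive} and \ref{inversion} do not use the Markov property, and the
convergence result extends as follows. Condition (i) below is the finite energy
condition of Shields \cite{shields}.

\begin{theorem}
Let $\mu$ be a stationary source on $\{1,\ldots,r\}$ such that:\\
(i) for some $C$ and $\theta<1$, we have $\mu(z^k|x)\le C\theta^{3k}$ for all
strings $z^k$ and all strings $x$, possibly empty, with $\mu(x)>0$;\\
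(ii) for every integer $m\ne0$ and every string $z$,
\[
\bE\{\chi(m\log\mu(X^n));\ X^n\mbox{ ends with }z\}\to0.
\]
Then $R_n$ converges in each of the three models.
\end{theorem}

\pf Let $\nu_k(x)$ be the list of the positive conditional probabilities of the
$k$ letters following $x$. Applying Lemma \ref{additive} one letter at a time,
and summing the errors by (i), we get, uniformly in $n\ge k$ and $u$,
\begin{equation}
\label{general}
G_{\mu_n}(u)=\bE\,G_{\nu_k(X^{n-k})}\big(u+\log\mu(X^{n-k})\big)+O(\theta^k).
\end{equation}

Fix $k$, extend the source to negative times, and let $f_h$ be the profile of
$\nu_k(X_{1-h},\ldots,X_0)$. As $h$ grows, the set of possible continuations
decreases, so it is eventually constant. Their conditional probabilities converge
almost surely, by the martingale theorem. On the compact set of probability lists
of a given length, with zero entries allowed, the map $w\mapsto G_w$ is
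continuous in the supremum norm. By bounded convergence,
$\bE\|f_h-f_\infty\|_\infty\to0$ for some random function $f_\infty$.

By stationarity, we may condition only on the last $h$ letters of $X^{n-k}$ in
the profile in (\ref{general}), with an error of at most
$\bE\|f_{n-k}-f_h\|_\infty$. For fixed $h$, only finitely many profiles then
occur. By (ii) and Fej\'er's theorem, the resulting expectation tends to
$\bE\int_0^1f_h(v)\,dv$, uniformly in $u$. Letting $h\to\infty$, and putting
$\gamma_k=\bE\int_0^1f_\infty(v)\,dv$, we obtain
\[
\limsup_{n\to\infty}\|G_{\mu_n}-\gamma_k\|_\infty\le C\theta^k.
\]
So $\gamma_k$ is a Cauchy sequence, and $G_{\mu_n}$ converges uniformly to its
limit. By Lemma \ref{inversion}, $R_n$ has the same limit.\done

In particular, Theorem 3 covers stationary irreducible periodic chains with
$M=\infty$. Such a chain is not a deterministic cycle, so (\ref{energy}) holds.
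Condition (ii) follows from (\ref{radius}), whose proof did not use aperiodicity.

\section*{Appendix}

We prove Lemma \ref{axioms}. A tree can be {\it restricted} to an interval $J$ of
indices. In models A and C, skip every test whose outcome is the same for all
$X\in J$. In model B, skip every comparison with an index outside $J$; its
outcome, too, is the same for all $X\in J$. No search becomes longer.

(i) Restricting an optimal tree for $vv'$ to the two parts gives the first
inequality. For the second, we may assume that both parts are non-empty. In
models A and C, first ask which part contains $X$, and continue optimally. In
model B, first compare $X$ with the last index $a$ of $v$. Continue with an
optimal tree for $v'$, or with an optimal tree for $v$ restricted to the indices
below $a$. In each case a search takes at most one extra test.

(ii) Let $W=|w|$ and $\delta=\|w\|$. If $W\le16\delta$, then
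$W\le4\sqrt{\delta W}$ and we take $v'$ empty. So assume $W>16\delta$, which
implies $N>16$, and take an optimal tree without redundant tests.

{\it Model A.} Split $w$ at the root test. Restriction saves this test in every
search, so $c(v)+c(v')\le c(w)-W$.

{\it Model C.} Follow the answers ``no'' from the root. Suppose that a test
``$X\le a$?'' appears after at most three equality tests. Split $w$ after $a$. All
but at most three indices save this test, so $c(v)+c(v')\le c(w)-W+3\delta$.
Otherwise the first four tests are equality tests with distinct indices. Split
$w$ so that two of these indices lie on each side. Every other index saves two
tests, so $c(v)+c(v')\le c(w)-2(W-4\delta)\le c(w)-W$.

{\it Model B.} Let $a$ be the root, and write $w=v_0(w_a)v'$. Then
$c(w)=W+c(v_0)+c(v')$. With $v=v_0(w_a)$, it suffices to show that
$c(v)\le c(v_0)+4\sqrt{\delta W}$. Let $h=\lceil\sqrt{W/\delta}\,\rceil$. In an
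optimal tree for $v_0$, follow $h$ right edges from the root, stopping earlier if
an empty subtree is reached. The subtree reached holds a final segment $z$ of
$v_0=yz$, possibly empty. Each index in $z$ has $h$ ancestors in $y$, so
restriction gives $c(y)+c(z)\le c(v_0)-h|z|$. By (i), it follows that
$|z|\le W/h$. Put $a$ in the place of this subtree, and attach the subtree as its
left child. The result is a search tree for $v$, and the cost has grown by at
most
\[
(h+1)\delta+W/h\le2\sqrt{\delta W}+2\delta\le4\sqrt{\delta W}.
\]

\end{document}
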